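\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\No}{\mathbf{No}}
\DeclareMathOperator{\ot}{ot}

\title[Exact order types of Skolem functions]
{The exact order types of the Skolem functions below exponential towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sk$ be the class of functions generated from $1$ and $x$ by addition,
multiplication and exponentiation, ordered by eventual dominance. Put
$E_0(u)=u$, $E_{n+1}(u)=2^{E_n(u)}$, $\omega_0=1$ and
$\omega_{n+1}=\omega^{\omega_n}$. Weiermann recently proved Skolem's conjecture
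that $\Sk$ has order type $\varepsilon_0$, by bounding the segment below
$E_n(x^m)$ by a tower of $\omega$'s of height quadratic in $n$. We determine the
order types of these segments exactly. In particular, the segment below $E_n(x)$
has order type $\omega_{n+1}$. We also show that the segments below $2^{k^x}$ and
$2^{x^x}$, which Berarducci and Mamino bounded by $\omega_{k+1}$ and
$\varepsilon_0$, have order types $\omega^{\omega^{\omega^2\cdot(k-2)+\omega}}$
and $\omega^{\omega^{\omega^3}}$. The proofs rest on a strengthening of the
Berarducci--Mamino discreteness theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sk$ be the smallest set of functions on the positive reals that contains
$1$ and $x$ and is closed under $f+g$, $fg$ and $f^g$. Write $f<g$ if
$f(t)<g(t)$ for all large $t$. Ehrenfeucht \cite{Eh} proved that this is a well
order. Skolem \cite{Sko} had exhibited a subset of order type $\varepsilon_0$ and
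conjectured that $\Sk$ itself has this order type.

For $R\in\Sk$, let $\tau(R)$ be the order type of $\Sk_{<R}=\{f\in\Sk:f<R\}$. Put
\[
E_0(u)=u,\quad E_{n+1}(u)=2^{E_n(u)},\qquad
\omega_0(\beta)=\beta,\quad \omega_{n+1}(\beta)=\omega^{\omega_n(\beta)},\qquad
\omega_n=\omega_n(1).
\]

\subsection*{Previous results}
The values $\tau(x)=\omega$ and $\tau(2^x)=\omega^\omega$ are elementary.
Van den Dries and Levitz \cite{DL} proved $\tau(2^{2^x})=\omega_3$. Dahn \cite{Da}
proved $\tau(2^{x^m})=\omega^{\omega^{2m-1}}$ and
$\tau(x^{x^m})=\omega^{\omega^{2m}}$.

The main theorem of Berarducci and Mamino \cite[Theorem 11.1]{BM} states that for
$Q\in\Sk$ and any surreal number $c\ge1$, the set of reals $r>0$ such that
$(h/Q)^c=r+o(1)$ for some $h\in\Sk$ has no accumulation point. They deduced
$\tau(2^{k^x})\le\omega_{k+1}$ and $\tau(2^{x^x})\le\varepsilon_0$, improving
bounds of Levitz \cite{Le}.

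The strongest results to date are in a preprint of Weiermann \cite{We}. He proves
\[
\tau(E_n(x^m))<\omega_{2+n(n+3)/2}\quad(n\ge1,\ m\ge2),
\qquad \tau(E_3(x^m))<\omega_{10},
\]
and deduces Skolem's conjecture. He also reports the upper bounds $\omega_4$ for
$\tau(2^{x^x})$ and $\omega_5$ for $\tau(E_3(x))$.

\subsection*{New results}
We replace all these upper bounds by exact values.

\begin{mainthm}\label{thm:A}\leavevmode
\begin{enumerate}
\item[(a)] $\tau(E_n(x))=\omega_{n+1}$ for all $n\ge0$.
\item[(b)] $\tau(E_n(x^m))=\omega_{n+1}(2m)$ for all $n,m\ge2$.
\item[(c)] $\tau(E_n(x^{x^m}))=\omega_{n+2}(2m+1)$ for all $n,m\ge1$.
\item[(d)] $\tau(2^{k^x})=\omega^{\omega^{\omega^2\cdot(k-2)+\omega}}$ for all
$k\ge2$.
\end{enumerate}
\end{mainthm}

To my knowledge, every case is new except $n\le2$ in (a) and $k=2$ in (d).
The following table compares some instances with the earlier bounds; in it
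$n,m\ge2$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
R&\text{best previous upper bound}&\tau(R)\\ \hline
2^{3^x}&\omega_4&\omega^{\omega^{\omega^2+\omega}}\\
2^{x^x}&\omega_4&\omega^{\omega^{\omega^3}}\\
E_3(x)&\omega_5&\omega_4\\
E_3(x^m)&\omega_{10}&\omega_4(2m)\\
E_n(x^m)&\omega_{2+n(n+3)/2}&\omega_{n+1}(2m)
\end{array}
\]
We use no result of \cite{We}, so (a) also gives a short new proof of Skolem's
conjecture.

Our second theorem strengthens the main theorem of \cite{BM}. Here $\F$ is any
elementary extension of the real exponential field, for instance the surreal
numbers. We embed $\Sk$ in $\F$ by evaluating at a positive infinite element.

\begin{mainthm}\label{thm:B}\leavevmode
\begin{enumerate}
\item Every infinite sequence in $\Sk$ has a subsequence $(h_n)$ such that
\[0\le h_j-h_i\le h_k-h_j\qquad\text{for all }i<j<k,\]
and such that each nonzero difference $h_j-h_i$ has the same order of magnitude as
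a finite product of functions $f^{g-1}$ with $f,g\in\Sk$.
\item Let $c$ and $Q$ be arbitrary positive elements of $\F$. Every bounded real
interval contains only finitely many $r>0$ such that $(h/Q)^c=r+o(1)$ for some
$h\in\Sk$.
\end{enumerate}
\end{mainthm}

The theorem of \cite{BM} follows at once from (1), since $t\mapsto (t/Q)^c$ is
increasing and convex for $c\ge1$. Part (2) extends it to infinitesimal $c$.

\subsection*{Method and credit}
Theorem \ref{thm:B}(1) reduces the counting of Skolem functions to the counting of
orders of magnitude in one well ordered monoid $M$ (Section \ref{sec:convex}). We
then count $L=\log M$ one scale at a time (Sections \ref{sec:log} and
\ref{sec:rec}). The contributions of successive scales are \emph{added} in the
exponent of the resulting bound, and this is why no tower height is lost.
Section \ref{sec:values} evaluates the sums and constructs matching lower bounds.

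The comparison of Skolem functions at variable precision goes back to \cite{DL} and
\cite{BM}. Splitting off a dominant summand in a minimal counterexample is an idea
from \cite{BM}. Estimates that are uniform in both the reference point and the
precision are also central in \cite{We}.

\section{Preliminaries}\label{sec:prelim}

Fix an elementary extension $\F$ of $\R_{\exp}$ and an element $x\in\F$ with
$x>\R$. Evaluation at $x$ embeds the ordered field of germs definable in
$\R_{\exp}$ into $\F$ (see \cite{Wi}). We regard $\Sk$ as a subset of $\F$.
Comparisons between such germs do not depend on the choice of $(\F,x)$. One
possible choice is the surreal field $\No$ with $x=\omega$ \cite{DE}. Inequalities
of elementary calculus hold in $\F$ by transfer.

Let $\N=\{0,1,\dots\}$. Write $u\preceq v$ if $|u|\le n|v|$ for some $n\in\N$.
Write $u\asymp v$ if $u\preceq v\preceq u$, and $u\prec v$ if $v\not\preceq u$.
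The $\asymp$-class of $u$, its \emph{archimedean class}, is denoted by $[u]$. For
$v>0$, the sets $O(v)=\{u:u\preceq v\}$ and $o(v)=\{u:u\prec v\}$ are convex
subgroups of $(\F,+)$. If $K$ is a convex subgroup and $X\subseteq\F$, then $X/K$
denotes the image of $X$ in the ordered group $\F/K$. We write $\ot X$ for the
order type of a well ordered set $X$. Intervals in $\F$ are closed and have
endpoints in $\F$. Ordinal operations are the usual noncommutative ones unless we
say otherwise.

We use the following published results.
\begin{enumerate}
\item[(F1)] $\Sk$ is well ordered \cite{Eh}.
\item[(F2)] A union of two well ordered subsets of a linear order is well ordered,
of type at most the natural sum of their types. The image of a product of two well
orders under a map into a linear order that is weakly increasing in both arguments
is well ordered, of type at most the natural product of their types. If
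$\kappa=\omega^\delta$ with $\delta\ge0$, then the ordinals below $\omega^\kappa$
are closed under natural sums and products. See \cite{Ca} and
\cite[\S3 and Fact 4.1]{BM}.
\item[(F3)] Order a product of two well orders componentwise. Order the finite
sequences from a well order by letting $\bar y\le\bar z$ if $\bar y$ is termwise
at most some subsequence of $\bar z$. In either order, every subset $Z$ has a
finite subset $Z'$ such that each element of $Z$ is $\ge$ an element of $Z'$
\cite{Hi}.
\item[(F4)] There is a subfield $\KK$ of $\No$ containing $\R$ and $\Sk$ with the
following properties. No $u\in\KK$ satisfies $1\prec u\prec x$. Every positive
$u\in\KK$ satisfies $u\asymp e^{v}x^{w}$ for some $v,w\in\KK$. See
\cite[Definition 9.1, Theorems 9.2 and 9.4]{BM}.
\end{enumerate}

Skolem functions take integer values at positive integers. Hence $f<g$ implies
$f+1\le g$ in $\Sk$, and a Skolem function $\preceq1$ is a positive integer.

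\begin{lem}\label{lem:terms}\leavevmode
\begin{enumerate}
\item For every $f\in\Sk$ with $f\ge2$, there are $a\in\{2,x\}$ and $g\in\Sk$
such that $a^g\le f$ and $\log f\asymp g\log a$.
\item The Skolem functions below $x^x$ are the nonzero finite sums
$\sum_{k\ge1}q_k(x)k^x$ with $q_k\in\N[x]$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are proved by induction on terms.

(1) The cases $f=2$ and $f=x$ are clear. If $f=u+v$ or $f=uv$, with $u\ge v$ and
$u\ge2$, then $u\le f\le u^2$, so the pair $(a,g)$ for $u$ also works for $f$. If
$f=u^v$ and $(a,g)$ works for $u$, then $(a,gv)$ works for $f$.

(2) These sums lie in $\Sk_{<x^x}$ and are closed under addition and
multiplication. It remains to consider $u^v<x^x$, where $u\ge2$ and $v$ is
nonconstant. By induction, $u$ and $v$ have the stated form. Thus $v\ge x$, so
$u<x$ and $u$ is an integer. Also $v<x^2$, so $v=ix+j$ with $i,j\in\N$. Hence
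$u^v=u^j(u^i)^x$.
\end{proof}

Let $M$ be the set of finite products of elements $f^{g-1}$ with $f,g\in\Sk$, and
let
\[L=\log M=\Bigl\{\sum_{i=1}^n(g_i-1)\log f_i:\ n\in\N,\ f_i,g_i\in\Sk\Bigr\}.\]
Taking $g=2$ shows that $\Sk\subseteq M$. By (F1)--(F3), $L$ and $M$ are well
ordered. The map $[m]\mapsto\log m+O(1)$ is an order isomorphism from the set of
archimedean classes of $M$ onto $L/O(1)$.

An \emph{atom} is either $\log x$, or an element $(g-1)\log f$ with $f,g\in\Sk$,
$f\ge2$ and $g\succ1$. Atoms are positive elements of $L$.

\begin{lem}\label{lem:atoms}
Every element of $L$ is congruent modulo $O(1)$ to a finite, possibly empty, sum
of atoms.
\end{lem}

\begin{proof}
We first treat $\log f$ for $f\in\Sk$, by induction on terms. The cases $f=1$ and
$f=x$ are clear. We have $\log(u+v)=\log\max(u,v)+O(1)$ and
$\log uv=\log u+\log v$. The element $\log u^v=((v+1)-1)\log u$ is either an atom
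or a nonnegative integer multiple of $\log u$. This completes the induction.
Likewise, each $(g-1)\log f$ is either an atom or a nonnegative integer multiple
of $\log f$.
\end{proof}

Let $B$ be the well ordered set of archimedean classes of nonzero elements of $L$.
A finite sum of positive elements has the class of its largest term, and
$g-1\asymp g$ for $g\ge2$. Together with Lemma \ref{lem:terms}(1), this gives
\begin{equation}\label{eq:B}
B=\{[\log f]:f\in\Sk,\ f\ge2\}=\{[g]:g\in\Sk\}\cup\{[g\log x]:g\in\Sk\}.
\end{equation}

\begin{lem}\label{lem:gap}
Let $g\in\Sk$ and $\lambda,\mu\in L$. If $g\preceq\lambda-\mu\prec gx$, then
$\lambda-\mu\asymp g$ or $\lambda-\mu\asymp g\log x$.
\end{lem}

\begin{proof}
This is a statement about germs, so we may work in $\No$. We may assume
$\lambda-\mu\succ1$, since otherwise $\lambda-\mu\asymp g\asymp1$. As
$f^{h-1}=f^h/f$, we have $M\subseteq\KK$, and so $e^{\lambda-\mu}\in\KK$. By (F4),
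\[\lambda-\mu=v+w\log x+O(1)\]
with $v,w\in\KK$ not both zero. No element of $\KK$ is $\asymp\log x$, so
$v\not\asymp w\log x$. Hence $\lambda-\mu\asymp v$ or
$\lambda-\mu\asymp w\log x$. In the first case $1\preceq v/g\prec x$, and (F4)
gives $v\asymp g$. In the second case $1/x\prec w/g\prec x$, and (F4) gives
$w\asymp g$.
\end{proof}

Enumerate $B$ in increasing order as $([b_\xi])_\xi$, with each $b_\xi$ of the
form $g$ or $g\log x$ for some $g\in\Sk$. The indices $\xi,\eta,\zeta,\nu$ will
range over the ordinals below $\ot B$. By Lemma \ref{lem:gap}, the successor of
$[g]$ in $B$ is $[g\log x]$, and the successor of $[g\log x]$ is $[gx]$. The same
lemma shows that
\begin{equation}\label{eq:succ}
b_{\xi+2}\asymp xb_\xi,\qquad\text{and no }\lambda,\mu\in L\text{ satisfy }
b_\xi\prec\lambda-\mu\prec b_{\xi+1}.
\end{equation}
By Lemma \ref{lem:terms}(2), we may take
\begin{equation}\label{eq:first}
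b_{2i}=x^i,\qquad b_{2i+1}=x^i\log x,\qquad b_{\omega\cdot l+i}=(l+1)^x\,b_i
\qquad(i,l\in\N).
\end{equation}

\section{Convex subsequences}\label{sec:convex}

Let $D$ consist of $0$ and all positive $u\in\F$ such that $u\asymp m$ for some
$m\in M$. This set contains $\Sk$ and is closed under sums and products. Call a
sequence $(h_n)$ \emph{good} if
\[h_j-h_i\in D\quad\text{and}\quad h_j-h_i\le h_k-h_j\qquad\text{for all }i<j<k.\]
Good sequences are weakly increasing. Constant sequences are good, and so are
subsequences and termwise sums of good sequences.

\begin{lem}\label{lem:good}
If $(u_n)$ and $(v_n)$ are good sequences in $\Sk$, then so are $(u_nv_n)$ and
$(u_n^{v_n})$.
\end{lem}

\begin{proof}
Let $\phi(u,v)$ be $uv$ or $u^v$. All first and second partial derivatives of
$\phi$ are nonnegative for $u,v\ge1$. For $u^v$, the second derivatives are
\[v(v-1)u^{v-2},\qquad u^{v-1}(1+v\log u),\qquad u^v(\log u)^2.\]
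So $\nabla\phi$ is nonnegative and weakly increasing in both arguments. With
$z_n=(u_n,v_n)$ and $i<j<k$, we obtain
\[
\phi(z_j)-\phi(z_i)\le\nabla\phi(z_j)\cdot(z_j-z_i)
\le\nabla\phi(z_j)\cdot(z_k-z_j)\le\phi(z_k)-\phi(z_j).
\]

It remains to show that the differences lie in $D$. Write $z_i=(u,v)$ and
$z_j=(U,V)$. For products, $UV-uv=(U-u)V+u(V-v)\in D$. For powers, write
\[U^V-u^v=(U^V-U^v)+(U^v-u^v).\]
If the first summand is nonzero, then $U\ge2$ and $V\ge v+1$, so this summand is
$\asymp U^V$. If $U^v\ge2u^v$, the second summand is $\asymp U^v$. Otherwise
$U^{v-1}\le2u^{v-1}$, and the mean value theorem gives
\[vu^{v-1}(U-u)\le U^v-u^v\le2vu^{v-1}(U-u).\]
Here $vu^{v-1}\in M$ and $U-u\in D$. So both summands lie in $D$ in every case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
We must show that every sequence in $\Sk$ has a good subsequence. Every sequence
in a well order has a constant or a strictly increasing subsequence. So if the
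claim fails, there is a strictly increasing counterexample $(h_n)$. Choose one for
which the initial segment $\{f\in\Sk:f\le h_n\text{ for some }n\}$ is as small as
possible. Then:
\begin{itemize}
\item[$(*)$] every sequence in $\Sk\cup\{0\}$ that is bounded above by a single
$h_N$ has a good subsequence.
\end{itemize}

A sequence in $\Sk$ in which each term is at least twice the previous one is good.
So $(h_n)$ has no such subsequence. After dropping finitely many terms, we
therefore have $h_n<2h_0$ for all $n$. This property and $(*)$ persist when we
pass to a subsequence and renumber.

By induction on terms, every Skolem function is a finite sum of functions of the
forms $1$, $x$, $uv$ and $u^v$, where $u,v\in\Sk$ and $u,v\ge2$. Write
$h_n=p_n+r_n$, where $p_n$ is a largest summand in such a sum and
$r_n\in\Sk\cup\{0\}$. Then $p_n\asymp h_n$.

After passing to a subsequence, either $(p_n)$ is constant, or $p_n=u_nv_n$ for
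all $n$, or $p_n=u_n^{v_n}$ for all $n$, with $u_n,v_n\ge2$. In the last two cases
$u_n,v_n\le p_n/2<h_0$. By $(*)$, applied twice, and Lemma \ref{lem:good}, we may
assume in all cases that $(p_n)$ is good.

Now $(r_n)$ has no good subsequence, because $(h_n)$ has none. By $(*)$, for each
$n$ there is $n'$ with $r_{n'}>h_n$, and hence $h_{n'}>h_n+p_0$. Iterating, we see
that for every $k\in\N$ some $h_n$ exceeds $h_0+kp_0$. Since $p_0\asymp h_0$, this
contradicts $h_n<2h_0$.
\end{proof}

For a convex subgroup $K$ of $\F$, possibly $\{0\}$, and a positive $b\notin K$,
put
\[\gamma(K,b)=\ot\{[m]:m\in M,\ m\notin K,\ m\prec b\}.\]

\begin{prop}\label{prop:count}
If $I$ is an interval of length $\preceq b$, then
$\ot((\Sk\cap I)/K)<\omega^{\gamma(K,b)+1}$.
\end{prop}

\begin{proof}
Fix $K$. We use induction on $\gamma=\gamma(K,b)$, for all $b$ and $I$ at once.
Suppose that the order type is at least $\omega^{\gamma+1}$. Choose
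$h_n\in\Sk\cap I$ whose image occupies position $\omega^\gamma\cdot n$ in
$(\Sk\cap I)/K$. Pass to a good subsequence, renumber, and put $d=h_1-h_0$. Then
$d\in D\setminus K$, and
\[\ot((\Sk\cap[h_0,h_1])/K)\ge\omega^\gamma.\]
For every $n$ we have $nd\le h_n-h_0$, which is at most the length of $I$. So
$d\prec b$. Thus $[d]$ belongs to the set defining $\gamma(K,b)$, and therefore
$\gamma(K,d)<\gamma$. The interval $[h_0,h_1]$ has length $d$, so by induction the
displayed order type is less than $\omega^{\gamma(K,d)+1}\le\omega^\gamma$. This
is a contradiction.
\end{proof}

\section{Counting logarithms across one scale}\label{sec:log}

\begin{prop}\label{prop:key}
Let $K$ be a convex subgroup of $\F$, let $b\notin K$ be positive, and let
$\kappa=\omega^\delta$ with $\delta\ge0$. Assume:
\begin{enumerate}
\item[(H1)] every $\lambda\in L$ with $\lambda\prec b$ lies in $K$;
\item[(H2)] $\gamma(P^{-1}K,P^{-1}b)<\kappa$ for every positive $P\in\F$.
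\end{enumerate}
Then $\ot((I\cap\log\Sk)/K)<\omega^\kappa$ for every interval $I$ of length
$\preceq b$. If $1\in K$, then also $\ot((I\cap L)/K)<\omega^\kappa$.
\end{prop}

\begin{proof}
Call an interval of length $\preceq b$ a \emph{window}. Call $X\subseteq\F$
\emph{small} if $X/K$ is well ordered of type less than $\omega^\kappa$. Call $X$
\emph{thin} if its intersection with every window is small.

By (F2), if $X$ and $Y$ are small, then so are $X\cup Y$ and $X+Y$. Subsets,
translates and finite unions of thin sets are thin. If $X$ is thin, then so is
$X+K$, because $K\subseteq[-b,b]$.

\medskip\noindent
\textbf{Step 1.} \emph{For every $P>0$, the set $P\cdot\Sk$ is thin.}

This follows from (H2) and Proposition \ref{prop:count}, applied to $P^{-1}K$ and
$P^{-1}b$.

\medskip\noindent
\textbf{Step 2.} \emph{If $s>0$ and $s\succeq b$, then $s\log\Sk$ is thin.}

Let $I$ be a window, and suppose that $A=\{f\in\Sk:s\log f\in I\}$ is nonempty,
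with least element $f_0$. Since $s\succeq b$, there is $N\in\N$ with $f\le Nf_0$
for all $f\in A$. For $f\le f'$ in $A$, the mean value theorem gives
\[\frac1N\cdot\frac{s}{f_0}(f'-f)\le s\log f'-s\log f\le\frac{s}{f_0}(f'-f).\]
So $(s/f_0)A$ lies in a window, and its image modulo $K$ is order isomorphic to
that of $s\log A$. Now apply Step 1.

\medskip\noindent
\textbf{Step 3.} \emph{Let $X$ be a well ordered thin set of positive elements,
all $\succeq b$. Then the set $\Sigma X$ of finite, possibly empty, sums of
elements of $X$ is thin.}

We may assume $X\neq\emptyset$. Let $I$ be a window of length $\ell$, and choose
$N\in\N$ with $\ell\le N\min X$. Apply (F3) to the set of finite sequences from
$X$ whose sum lies in $I$. It then suffices to fix one such sequence
$\bar y=(y_1,\dots,y_k)$, and to show that the sums of those $\bar z\ge\bar y$
whose sum lies in $I$ form a small set.

The sum of such a $\bar z$ exceeds that of $\bar y$ by at most $\ell$. So $\bar z$
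consists of one term from each set $X\cap[y_i,y_i+\ell]$, together with at most
$N$ further terms from $X\cap[0,\ell]$. All these sets are small. Hence the sums
lie in a finite union of finite sums of small sets.

\medskip\noindent
\textbf{Step 4.} \emph{Let $U$ and $V$ be well ordered sets of positive elements,
and let $Z\subseteq U\times V$. Suppose that for every $(u_0,v_0)\in Z$ we have
$u_0v_0\succeq b$, and that the sets $v_0U$ and $u_0(V\cap O(v_0))$ are thin. Then
$\{uv:(u,v)\in Z\}$ is thin.}

Let $I$ be a window. By (F3), it suffices to fix $(u_0,v_0)\in Z$ with
$u_0v_0\in I$, and to show that the products of the pairs in
\[Z_0=\{(u,v)\in Z:u\ge u_0,\ v\ge v_0,\ uv\in I\}\]
form a small set. For $(u,v)\in Z_0$ we have $uv-u_0v_0\preceq b\preceq u_0v_0$,
and hence $u\asymp u_0$ and $v\asymp v_0$. Moreover, $uv_0$ and $u_0v$ lie in
$[u_0v_0,uv]\subseteq I$. So if $U_0$ and $V_0$ are the projections of $Z_0$, then
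$v_0U_0$ and $u_0V_0$ are small.

For $u,u'\in U_0$ and $v,v'\in V_0$ we have
\[u'v'-uv=(u'-u)v'+u(v'-v),\qquad v'\asymp v_0,\quad u\asymp u_0.\]
Therefore $(uv_0+K,\ u_0v+K)\mapsto uv+K$ is a well defined map on
$(v_0U_0/K)\times(u_0V_0/K)$. It is weakly increasing in both arguments. By (F2),
$U_0V_0$ is small.

\medskip\noindent
\textbf{Step 5: the induction.}
Let $S$ be the set of positive $s\in\F$ such that $s\asymp g$ for some $g\in\Sk$.
By \eqref{eq:B}, if $s\in S$ and $0\ne\lambda\in L$, then $[s\lambda]\in B$. So
(H1) gives
\begin{equation}\label{eq:dich}
s\lambda\in K\quad\text{or}\quad s\lambda\succeq b\qquad(s\in S,\ \lambda\in L).
\end{equation}
Taking $\lambda=\log2$, we see that each $s\in S$ satisfies $s\in K$ or
$s\succeq b$.

Put $L_\xi=O(b_\xi)\cap L$ and $\Lambda_\xi=O(b_\xi)\cap\log\Sk$. We prove the
following by induction on $\xi$:
\begin{quote}
for every $s\in S$, the set $s\Lambda_\xi$ is thin; and if $s\in K$, then $sL_\xi$
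is thin.
\end{quote}
If $s\succeq b$, this follows from Step 2. So let $s\in K$. Since
$\Lambda_\xi\subseteq L_\xi$, it suffices to treat $sL_\xi$. Put
\[X=\{s\lambda:\lambda\text{ is an atom},\ \lambda\preceq b_\xi,\
s\lambda\succeq b\}.\]
We have $s\cdot O(1)\subseteq K$. So Lemma \ref{lem:atoms} and \eqref{eq:dich}
give $sL_\xi\subseteq\Sigma X+K$. The set $X\subseteq sL$ is well ordered. By
Step 3, it is enough to show that $X$ is thin.

Let
\[U=\{s(g-1):g\in\Sk,\ g\succ1\},\qquad V=\{\log f:f\in\Sk,\ f\ge2\},\]
and let $Z$ be the set of $(u,v)\in U\times V$ with $b\preceq uv\preceq sb_\xi$.
Every element of $X$, except possibly $s\log x$, is the product of a pair in $Z$.
We check the hypotheses of Step 4 for $(u_0,v_0)\in Z$.

The set $v_0U$ lies in a translate of $sv_0\cdot\Sk$, so it is thin by Step 1.
Since $u_0\succ s$ and $u_0v_0\preceq sb_\xi$, we have $v_0\prec b_\xi$. So
$v_0\asymp b_\eta$ for some $\eta<\xi$. Also $u_0\in S$. By the induction
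hypothesis, $u_0(V\cap O(v_0))\subseteq u_0\Lambda_\eta$ is thin. Step 4 now shows
that $X$ is thin, which completes the induction.

\medskip
Finally, let $I$ be a window. If $I\cap L\subseteq K$, there is nothing to prove.
Otherwise, by (H1), some $\lambda\in I\cap L$ satisfies $\lambda\succeq b$. If
$\lambda\asymp b_\xi$, then $I\subseteq O(b_\xi)$. The proposition follows from
Step 5 with $s=1$.
\end{proof}

Both hypotheses hold trivially when $K=o(b)$ and $\kappa=1$. In that case the
quotients in Proposition \ref{prop:key} are finite.

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Put $b=1/c$. For real $r>0$, the relation $(h/Q)^c=r+o(1)$ is equivalent to
\[\log h=\log Q+b\log r+o(b).\]
By the case $K=o(b)$ of Proposition \ref{prop:key}, each compact subinterval of
$(0,\infty)$ contains only finitely many such $r$. By (F1), the set of these $r$
is well ordered, so it is bounded away from $0$.
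\end{proof}

\section{Adding up the scales}\label{sec:rec}

For $\xi\ge1$, put $K_\xi=\bigcup_{\eta<\xi}O(b_\eta)$. Let $\kappa_\xi$ be the
least ordinal such that
\[\ot((L\cap I)/K_\xi)<\omega^{\kappa_\xi}\quad
\text{for every interval $I$ of length}\preceq b_\xi.\]
It exists because $L$ is a well ordered set, and $\kappa_\xi\ge1$. Define
\[\sigma(\xi)=\sum_{1\le\eta<\xi}\kappa_\eta\qquad(\xi\ge1).\]
This function is strictly increasing and continuous, and $\sigma(1)=0$.

\begin{lem}\label{lem:sum}
Let $\xi\ge1$.
\begin{enumerate}
\item For every coset $C$ of $K_\xi$, we have
$\ot((L\cap C)/O(1))\le\omega^{\sigma(\xi)}$.
\item For every interval $I$ of length $\preceq b_\xi$, we have
$\ot((L\cap I)/O(1))<\omega^{\sigma(\xi+1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\xi$. Part (1) is trivial for $\xi=1$, since $K_1=O(1)$.
Let $\xi>1$, and let $\lambda$ be the least element of $L\cap C$, if there is one.
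For each $\mu\in L\cap C$, the interval $[\lambda,\mu]$ has length
$\preceq b_\eta$ for some $\eta$ with $1\le\eta<\xi$. By (2) for $\eta$, the
initial segment of $(L\cap C)/O(1)$ that ends at the image of $\mu$ has type less
than $\omega^{\sigma(\eta+1)}\le\omega^{\sigma(\xi)}$. This proves (1).

For (2), let $\beta=\ot((L\cap I)/K_\xi)$, so $\beta<\omega^{\kappa_\xi}$. By (1),
$(L\cap I)/O(1)$ is an ordered sum of $\beta$ blocks, each of type at most
$\omega^{\sigma(\xi)}$. So its type is at most
$\omega^{\sigma(\xi)}\cdot\beta<\omega^{\sigma(\xi)+\kappa_\xi}
=\omega^{\sigma(\xi+1)}$.
\end{proof}

\begin{lem}\label{lem:kappa}\leavevmode
\begin{enumerate}
\item If $\xi$ is a successor ordinal, then $\kappa_\xi=1$. In particular,
$\sigma(i+1)=i$ for $i\in\N$.
\item If $\eta<\xi$, $\zeta\ge1$ and $\log(b_\xi/b_\eta)\preceq b_\zeta$, then
$\kappa_\xi\le\omega^{\sigma(\zeta+1)}$.
\end{enumerate}
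\end{lem}

\begin{proof}
(1) By \eqref{eq:succ}, two elements of $L$ are congruent modulo $K_\xi$ if and
only if they are congruent modulo $o(b_\xi)$. Apply Proposition \ref{prop:key}
with $b=b_\xi$, $K=o(b_\xi)$ and $\kappa=1$. Note that $1\in K$.

(2) Apply Proposition \ref{prop:key} with $b=b_\xi$, $K=K_\xi$ and
$\kappa=\omega^{\sigma(\zeta+1)}$. Hypothesis (H1) holds by the definition of $B$.
To check (H2), fix $P>0$. If $m\in M$ satisfies $Pm\notin K_\xi$ and
$Pm\prec b_\xi$, then
\[\log m\in[\log(b_\eta/P),\ \log(b_\xi/P)].\]
This interval has length $\preceq b_\zeta$. By Lemma \ref{lem:sum}(2), the classes
$[m]$ of these $m$ have order type less than $\kappa$.
\end{proof}

Call $R\in\Sk$ \emph{closed} if $R>x$ and $\Sk_{<R}$ is closed under products.
Then $\Sk_{<R}$ is also closed under sums, since $f+g\le2fg$. For closed $R$, put
\[\alpha(R)=\ot\{[f]:f\in\Sk_{<R}\},\qquad
\theta(R)=\ot\{[\log f]:f\in\Sk_{<R},\ f\ge2\}.\]
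By \eqref{eq:B}, the second set is the initial segment
$\{[b_\xi]:\xi<\theta(R)\}$ of $B$. We say that a closed $R$ \emph{has rank}
$\rho$ if
\[\sigma(\theta(R))\le\rho\qquad\text{and}\qquad\alpha(R)\ge\omega^\rho.\]

\begin{prop}\label{prop:rank}
If $R$ has rank $\rho$, then $\alpha(R)=\omega^\rho$ and
$\tau(R)=\omega^{\omega^\rho}$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the set of classes $[m]$, where $m\in M$ and $m\preceq f$ for some
$f\in\Sk_{<R}$. For such $m$ we have $\log m\in K_{\theta(R)}$. So
Lemma \ref{lem:sum}(1) gives $\ot\Gamma\le\omega^\rho$. Since $\Sk\subseteq M$, it
follows that $\alpha(R)=\omega^\rho$.

For $f\in\Sk_{<R}$ we have $[f]\in\Gamma$, and so
$\gamma(\{0\},f)+1\le\omega^\rho$. By Proposition \ref{prop:count},
$\ot(\Sk\cap[0,f])<\omega^{\omega^\rho}$. Hence $\tau(R)\le\omega^{\omega^\rho}$.

Conversely, choose one representative in $\Sk_{<R}$ of each of its archimedean
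classes. The nonzero finite linear combinations of these representatives with
coefficients in $\N$ lie in $\Sk_{<R}$. They are ordered like Cantor normal forms,
so they have order type $\omega^{\alpha(R)}=\omega^{\omega^\rho}$.
\end{proof}

\begin{lem}\label{lem:closed}
Let $R$ be closed. Every $f\in\Sk_{<2^R}$ satisfies $f\le2^C$ for some $C\in\Sk$
with $x\le C<R$. Moreover, $2^R$ is closed and $\theta(2^R)$ is a limit ordinal.
\end{lem}

\begin{proof}
We may assume $f\ge2$. Take $a$ and $g$ as in Lemma \ref{lem:terms}(1). Then $g<R$
and $\log f\prec gx^2$, so $C=gx^2$ works. It follows that $\Sk_{<2^R}$ is closed
under products and under $f\mapsto f^x$. This gives the last two assertions.
\end{proof}

\begin{prop}\label{prop:tower}
Suppose that $R$ has rank $\rho$, that $\rho$ is an infinite power of $\omega$,
and that $\theta(R)$ is a limit ordinal. Then $2^R$ has rank $\omega^\rho$.
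Consequently, $\tau(E_n(R))=\omega_{n+2}(\rho)$ for all $n\ge0$.
\end{prop}

\begin{proof}
Let $\xi<\theta(2^R)$. By Lemma \ref{lem:closed}, $b_\xi\preceq C$ for some
$C\in\Sk$ with $x\le C<R$. Then $\log C\asymp b_\zeta$ with
$1\le\zeta<\theta(R)$. Put $\beta=\sigma(\zeta+1)$. Since $\theta(R)$ is a limit,
we have $1\le\beta<\sigma(\theta(R))\le\rho$.

For $1\le\nu\le\xi$ we have $\log(b_\nu/b_0)\preceq b_\zeta$. So
Lemma \ref{lem:kappa}(2) gives $\kappa_\nu\le\omega^\beta$. By
Lemma \ref{lem:sum}(2) with $I=[0,2\log C]$, the classes $[g]$ with $g\in\Sk$ and
$g\preceq C$ have order type less than $\omega^\beta$. Each of them contributes
two consecutive elements $[g]$ and $[g\log x]$ to $B$. Hence
$\xi+1\le2\cdot\omega^\beta=\omega^\beta$. It follows that
\[\sigma(\xi+1)\le\omega^\beta\cdot\omega^\beta=\omega^{\beta+\beta}<\omega^\rho.\]
Taking the supremum over $\xi$ gives $\sigma(\theta(2^R))\le\omega^\rho$.

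The functions $x^g$ with $g\in\Sk_{<R}$ lie in distinct archimedean classes, and
$x^g\le2^{xg}<2^R$. So $\alpha(2^R)\ge\tau(R)=\omega^{\omega^\rho}$. Thus $2^R$
has rank $\omega^\rho$.

By Lemma \ref{lem:closed}, the hypotheses hold again for $2^R$ and $\omega^\rho$.
By induction, $E_n(R)$ has rank $\omega_n(\rho)$. Now apply
Proposition \ref{prop:rank}.
\end{proof}

\section{The exact values}\label{sec:values}

The lower bounds use the following families.

\begin{lem}\label{lem:Y}
For each integer $k\ge2$ there is a set $Y_k\subseteq\Sk$ of order type
$\omega^{\omega^2}$, with least element $1$, such that $\log f\preceq x$ for all
$f\in Y_k$, and
\[k^x\log(f'/f)\succ(k-1)^xx^d\qquad
\text{for all }f<f'\text{ in }Y_k\text{ and all }d\in\N.\]
\end{lem}

\begin{proof}
For $N\ge1$, consider the block of functions
\[(kN)^x+\sum_{(k-1)N<l<kN}q_l(x)\,l^x,\qquad q_l\in\N[x].\]
It has order type $(\omega^\omega)^{N-1}$, and all its members are asymptotic to
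$(kN)^x$. Let $Y_k$ consist of $1$ and all these blocks. Its order type is
$\omega^{\omega^2}$.

If $f<f'$ do not lie in the same block, then $\log(f'/f)\succ1$, which suffices.
If both lie in block $N$, then $f'-f\succeq l^x$ for some $l>(k-1)N$. Since
$l/N>k-1$, we get
\[k^x\log(f'/f)\asymp k^x\,\frac{f'-f}{(kN)^x}\succeq(l/N)^x\succ(k-1)^xx^d.
\qedhere\]
\end{proof}

\begin{prop}\label{prop:kx}
For each integer $k\ge2$, the function $2^{k^x}$ has rank
$\rho_k=\omega^2\cdot(k-2)+\omega$, and $\theta(2^{k^x})=\omega\cdot(k-1)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:terms}, a Skolem function $f$ is below $2^{k^x}$ if and only if
$\log f\preceq(k-1)^xx^d$ for some $d\in\N$. So $2^{k^x}$ is closed, and
\eqref{eq:first} gives $\theta(2^{k^x})=\omega\cdot(k-1)$.

For an integer $l\ge1$ we have $\log(b_{\omega\cdot l}/b_0)\asymp x=b_2$. So
Lemma \ref{lem:kappa} gives $\kappa_{\omega\cdot l}\le\omega^{\sigma(3)}=\omega^2$,
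while $\kappa_\xi=1$ at successors. Therefore
\[\sigma(\omega\cdot(k-1))\le\omega+(\omega^2+\omega)\cdot(k-2)=\rho_k.\]

We prove $\alpha(2^{k^x})\ge\omega^{\rho_k}$ by induction on $k$. For $k=2$, use
the functions $2^{xq}$ with $q\in\N[x]$. For the step from $k$ to $k+1$, consider
the Skolem functions
\[\bigl(2^{x^2q}f\bigr)^{k^x}h<2^{(k+1)^x},\]
where $q\in\N[x]$, $f\in Y_k$, and $h$ runs through representatives of the
archimedean classes of $\Sk_{<2^{k^x}}$. Their logarithms are
\[k^xx^2q\log2+k^x\log f+\log h.\]
An increase in $q$ raises the first term by an amount $\succeq k^xx^2$, whereas
the other two terms are always $O(k^xx)$. By Lemma \ref{lem:Y}, an increase in $f$
raises the second term by an infinite amount that is $\succ\log h$ for every $h$.
So these functions lie in distinct archimedean classes, ordered lexicographically
by $(q,f,h)$. Hence
\[\alpha(2^{(k+1)^x})\ge\omega^{\rho_k}\cdot\omega^{\omega^2}\cdot\omega^\omega
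=\omega^{\rho_{k+1}}.\qedhere\]
\end{proof}

For $i\in\N$, put $R_{2i}=2^{x^i}$ and $R_{2i+1}=x^{x^i}$, so that
$\log R_j\asymp b_j$. We claim that for $j\ge1$ and $f\in\Sk$,
\begin{equation}\label{eq:Rj}
f<R_j\iff\log f\preceq b_{j-1}.
\end{equation}
The implication from right to left is clear. Conversely, let $2\le f<R_j$, and
take $a$ and $g$ as in Lemma \ref{lem:terms}(1). By Lemma \ref{lem:terms}(2), $g$
is a polynomial over $\N$, say of degree $i$. Then $a^{x^i}\le f$, so
$a^{x^i}=R_l$ for some $l<j$, and $\log f\asymp b_l$. This proves \eqref{eq:Rj}.
In particular, $R_j$ is closed for $j\ge2$.

As a check on the method, note that $\sigma(\theta(R_j))=\sigma(j)=j-1$, and that
the products of powers of $R_1,\dots,R_{j-1}$ give $\alpha(R_j)\ge\omega^{j-1}$.
So $\tau(R_j)=\omega^{\omega^{j-1}}$ for $j\ge2$, which is Dahn's theorem
\cite{Da}.

\begin{lem}\label{lem:local}
Let $i\ge1$ be an integer. If $\eta\le\xi$ and $\log(b_\xi/b_\eta)\preceq b_i$,
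then $\sum_{\eta<\nu\le\xi}\kappa_\nu<\omega^{i+1}$.
\end{lem}

\begin{proof}
We use induction on $i$. If $i=1$, then $b_\xi\le x^db_\eta\asymp b_{\eta+2d}$ for
some $d\in\N$, by \eqref{eq:succ}. So $\xi\le\eta+2d$, and the sum is finite by
Lemma \ref{lem:kappa}(1).

Let $i\ge2$. Each $\log b_\nu$ differs from an element of $L$ by $0$ or by
$\log\log x$, and $\log\log x\in K_i=O(b_{i-1})$. Since $\kappa_i=1$, the elements
$\log b_\nu$ with $\eta<\nu\le\xi$ therefore lie in finitely many cosets of $K_i$.
So the ordinal interval $(\eta,\xi]$ splits into finitely many convex pieces, on
each of which $\log b_\nu$ is constant modulo $O(b_{i-1})$.

Let $J$ be one of these pieces, with least element $\nu_0$. By
Lemma \ref{lem:kappa}(2), $\kappa_{\nu_0}\le\omega^{\sigma(i+1)}=\omega^i$. By
induction, $\sum_{\nu_0<\nu\le\nu'}\kappa_\nu<\omega^i$ for every $\nu'\in J$.
Hence $\sum_{\nu\in J}\kappa_\nu\le\omega^i\cdot2$. Summing over the finitely many
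pieces proves the lemma.
\end{proof}

\begin{prop}\label{prop:Rj}
For each integer $j\ge3$, the function $2^{R_j}$ has rank $\omega^j$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:closed}, $2^{R_j}$ is closed. Let $\xi<\theta(2^{R_j})$. By the
same lemma, $b_\xi\preceq C$ for some $C\in\Sk_{<R_j}$. So \eqref{eq:Rj} gives
$\log(b_\xi/b_0)\preceq b_{j-1}$. By Lemma \ref{lem:local},
$\sigma(\xi+1)<\omega^j$. Hence $\sigma(\theta(2^{R_j}))\le\omega^j$.

For the lower bound, let
\[G=\{2^x\,R_2^{n_2}R_3^{n_3}\cdots R_{j-1}^{n_{j-1}}:n_2,\dots,n_{j-1}\in\N\}
\subseteq\Sk_{<R_j}.\]
This set has order type $\omega^{j-2}$. Since $R_2=2^x$, any $g'<g$ in $G$ satisfy
$g'\le2^{-x}g$. For each map $\varphi\colon G\to Y_2$ that takes the value $1$ at
all but finitely many points, put
\[F_\varphi=\prod_{g\in G}\varphi(g)^g\in\Sk.\]
For some $g\in G$ we have $\log F_\varphi\prec x^2g<R_j$. So $F_\varphi<2^{R_j}$.

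Suppose that $g$ is the largest point at which two such maps $\varphi$ and $\psi$
differ, and that $\varphi(g)<\psi(g)$. Then
\[\log(F_\psi/F_\varphi)=g\log\bigl(\psi(g)/\varphi(g)\bigr)+O(2^{-x}gx).\]
By Lemma \ref{lem:Y}, the first term on the right is positive and
$\succ2^{-x}gx\ge x$. So $F_\varphi\prec F_\psi$. It follows that
\[\alpha(2^{R_j})\ge\bigl(\omega^{\omega^2}\bigr)^{\omega^{j-2}}
=\omega^{\omega^j}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (d) follows from Propositions \ref{prop:kx} and \ref{prop:rank}.

In (a), the cases $n=0$ and $n=1$ follow from Lemma \ref{lem:terms}(2). By
Proposition \ref{prop:kx}, the function $E_2(x)=2^{2^x}$ has rank $\omega$, and
$\theta(E_2(x))=\omega$. So for $n\ge2$, Proposition \ref{prop:tower} gives
$\tau(E_n(x))=\omega_n(\omega)=\omega_{n+1}$.

Let $j\ge3$. By Proposition \ref{prop:Rj} and Lemma \ref{lem:closed},
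Proposition \ref{prop:tower} applies to $2^{R_j}$ with $\rho=\omega^j$. Hence
\[\tau(E_n(R_j))=\omega_{n+1}(\omega^j)=\omega_{n+2}(j)\qquad(n\ge1).\]
Taking $j=2m+1$ gives (c). Taking $j=2m$ and using $E_n(x^m)=E_{n-1}(R_{2m})$
gives (b).
\end{proof}

Finally, each $E_n(x)$ with $n\ge1$ is closed, and $u,v<E_n(x)$ implies
$u^v\le2^{uv}<E_{n+1}(x)$. So these towers are cofinal in $\Sk$, and
Theorem \ref{thm:A}(a) recovers Weiermann's theorem
$\ot\Sk=\sup_n\omega_{n+1}=\varepsilon_0$.

\begin{thebibliography}{99}

\bibitem{BM} A. Berarducci and M. Mamino, \emph{Asymptotic analysis of Skolem's
exponential functions}, J. Symb. Log. \textbf{87} (2022); arXiv:1911.07576.
Numbering follows the arXiv version.

\bibitem{Ca} P. W. Carruth, \emph{Arithmetic of ordinals with applications to the
theory of ordered abelian groups}, Bull. Amer. Math. Soc. \textbf{48} (1942),
262--271.

\bibitem{Da} B. I. Dahn, \emph{Fine structure of the integral exponential
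functions below $2^{2^x}$}, Trans. Amer. Math. Soc. \textbf{297} (1986), 707--716.

\bibitem{DE} L. van den Dries and P. Ehrlich, \emph{Fields of surreal numbers and
exponentiation}, Fund. Math. \textbf{167} (2001), 173--188; erratum, ibid.
\textbf{168} (2001), 295--297.

\bibitem{DL} L. van den Dries and H. Levitz, \emph{On Skolem's exponential
functions below $2^{2^x}$}, Trans. Amer. Math. Soc. \textbf{286} (1984), 339--349.

\bibitem{Eh} A. Ehrenfeucht, \emph{Polynomial functions with exponentiation are
well ordered}, Algebra Universalis \textbf{3} (1973), 261--262.

\bibitem{Hi} G. Higman, \emph{Ordering by divisibility in abstract algebras},
Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{Le} H. Levitz, \emph{An ordinal bound for the set of polynomial functions
with exponentiation}, Algebra Universalis \textbf{8} (1978), 233--243.

\bibitem{Sko} T. Skolem, \emph{An ordered set of arithmetic functions representing
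the least $\epsilon$-number}, Norske Vid. Selsk. Forh., Trondheim \textbf{29}
(1956), 54--59.

\bibitem{We} A. Weiermann, \emph{Finite-tower bounds for Skolem functions},
preprint, September 2026, arXiv:2609.12740.

\bibitem{Wi} A. J. Wilkie, \emph{Model completeness results for expansions of the
ordered field of real numbers by restricted Pfaffian functions and the exponential
function}, J. Amer. Math. Soc. \textbf{9} (1996), 1051--1094.

\end{thebibliography}

\end{document}
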